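\documentclass[pre,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Oe}{\mathcal{O}(\epsilon)}

\begin{document}

\title{Arrays of stochastic oscillators far from threshold: Wave speed, stability, and persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A ring of three-state stochastic units with nonlocal anti-crowding coupling organizes into traveling clusters. The existing theory of these waves is an expansion about the onset of a single unstable mode. We treat strong coupling, where arbitrarily many modes are unstable, and prove that every mode that the coupling can destabilize carries a traveling wave. Its speed is found in closed form. For coupling $a$ and range $\nu$ it is $e^{\gamma}\nu/|a|$ in two thirds of each instability band, up to exponentially small terms, where $\gamma$ is Euler's constant. In the remaining third it decays only as $1/\ln|a|$. Waves whose wave number $m$ satisfies $2/3<m\nu<1$ are nonlinearly stable beyond a coupling strength that does not depend on the length of the ring. In the stochastic array these waves keep their wave number and direction for a time that is exponentially long in the number of units.
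\end{abstract}

\maketitle

\section{Introduction}

Systems driven away from equilibrium can turn the random motion of their constituents into regular macroscopic patterns. Much of what is known analytically about such patterns comes from amplitude equations, which hold in a narrow window next to an instability~\cite{CH}. The clearest patterns are usually seen well outside this window, where many modes are active at once.

Units that hop around a cycle of discrete states offer a simple setting for this problem. Wood et al.~\cite{Wood} introduced a three-state model of this kind to study synchronization. Escaff, Pinto, and Lindenberg~\cite{EPL} placed the units on a ring, gave them a nonlocal coupling that penalizes crowding, and discovered traveling clusters. They located the instability of the disordered state and derived amplitude equations for a single critical mode. They left open the regime of several unstable modes, as well as the effect of fluctuations, which in their simulations can reverse a wave.

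Rodrigues and Dickman~\cite{RD} later found traveling waves in simulations with the opposite sign of the coupling, and asked whether such waves can have a wavelength shorter than the ring. Related waves occur in the active Potts model with nearest neighbor coupling~\cite{Noguchi}. For that model Tateyama et al.~\cite{Tateyama} have derived a Ginzburg-Landau equation near onset and computed front speeds numerically beyond it. To our knowledge there is no analytic theory of the waves of Ref.~\cite{EPL} away from threshold.

Our goal is to provide such a theory at strong coupling, with no truncation in the number of modes. We borrow three ideas. The reduction of a nonlocal pattern to its interfaces, with a scalar function whose zeros decide stability, is familiar from neural fields~\cite{Amari,CO}. Exponential rates lead to a Gumbel profile, with a speed fixed by a centering condition, in the flocking model of Bal\'azs, R\'acz, and T\'oth~\cite{BRT}. Finite arrays are compared with the mean field by the martingale method for Markov chains~\cite{Kurtz,DN}.

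In Sec.~\ref{sec2} we recall the model, and in Sec.~\ref{sec3} we state our results. In Sec.~\ref{sec4} we construct the waves and analyze their stability. Section~\ref{sec5} deals with finite arrays, and Sec.~\ref{sec6} contains our conclusions. Two longer derivations are given in the Appendices.

\section{The Model}
\label{sec2}

Each of $N$ units on a ring is in a state $j\in\{0,1,2\}$, understood modulo 3, and interacts with $n$ neighbors on each side. Unit $k$ jumps from $j$ to $j+1$ at the rate $\exp[a(n^k_{j+1}-n^k_j)/2n]$, where $n_j^k$ counts its neighbors in state $j$. We take $n=\lfloor\nu N\rfloor$ with $0<\nu<1/2$. As $N\to\infty$, the probabilities $p_j(x,t)$ at position $x=k/N$ obey the mean field equations~\cite{EPL}
\begin{equation}
\partial_tp_j=g_{j-1}p_{j-1}-g_jp_j,\qquad
g_j=\exp\left[\frac{a}{2\nu}\int_{-\nu}^{\nu}(p_{j+1}-p_j)(x+x',t)\,dx'\right]
\label{MF}
\end{equation}
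on a ring of unit length.

With global coupling and $a>0$, the units synchronize at $a=3/2$~\cite{Wood}, and the oscillation freezes near $a=3.1$~\cite{Assis}. With nonlocal coupling, the mode $e^{2\pi imx}$ of the quiescent state $p_j=1/3$ grows when $a\sin(2\pi m\nu)/(2\pi m\nu)>3/2$~\cite{EPL}. The modes $m\ge1$ that become unstable as $|a|$ increases are therefore those with
\begin{equation}
a\sin(2\pi m\nu)>0. \label{band}
\end{equation}

By a traveling wave of wave number $m$ we mean a solution
\begin{equation}
p_j(x,t)=P\left(x+vt-\frac{j}{3m}\right),\qquad v>0, \label{wave}
\end{equation}
where $P$ has least period $1/m$. Its mirror image travels in the other direction and has the same properties.

\section{Traveling waves at strong coupling}
\label{sec3}

Our first result covers every mode that satisfies Eq.~\eqref{band}, for both signs of $a$. Let $\beta\in(0,1/2)$ be the distance from $m\nu$ to the nearest integer, and let $u(\xi)=\exp(-e^{\xi-\gamma})$.

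\begin{theorem}\label{T1}
Assume Eq.~\eqref{band}. If $|a|$ exceeds a threshold that depends only on $m\nu$, Eq.~\eqref{MF} has a traveling wave of wave number $m$. For some $\kappa>0$, its speed as $|a|\to\infty$ is
\begin{equation}
v=\begin{cases}
\dfrac{e^{\gamma}\nu}{|a|}\left[1+\mathcal{O}(e^{-\kappa|a|})\right], & \beta<1/3,\\[2ex]
\dfrac{2e^{\gamma}\nu}{|a|}\left[1+\mathcal{O}(e^{-\kappa|a|})\right], & \beta=1/3,\\[2ex]
\dfrac{2(\beta-1/3)}{m\ln|a|}\left[1+o(1)\right], & \beta>1/3.
\end{cases}
\label{speed}
\end{equation}
For $\beta<1/3$ the profile on the period $-2/(3m)\le x\le1/(3m)$ is
\begin{equation}
P(x)=u\left(\frac{|a|}{\nu}x\right)-u\left(\frac{|a|}{\nu}\Big(x+\frac1{3m}\Big)\right)+\mathcal{O}(e^{-\kappa|a|}).
\label{profile}
\end{equation}
\end{theorem}

The wave consists of $3m$ clusters separated by fronts. We call the fronts sharp if $\beta<1/3$ and broad if $\beta>1/3$. For anti-crowding coupling, $a<0$, sharp fronts occur in the bands $l-1/3<m\nu<l$ with $l=1,2,\dots$

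\begin{theorem}\label{T2}
(i) For every $\rho>0$ there is a number $b_0(\rho)$, independent of $m$ and $\nu$, such that the wave of Theorem~\ref{T1} is nonlinearly stable whenever
\begin{equation}
2/3+\rho\le m\nu\le1-\rho,\qquad a\le-b_0(\rho).
\end{equation}
That is, every solution that starts sufficiently close to the wave in the supremum norm stays close to it and converges exponentially to one of its translates.

(ii) If $\nu\le1/5$ and $l-1/3<m\nu<l$ with $l\ge2$, the wave is linearly unstable for all sufficiently negative $a$.
\end{theorem}

The perturbations in (i) need not share the wavelength or the symmetry of the wave. Since $1/\nu$ is the length of the ring in units of the interaction range, no sideband instability appears however long the ring is.

For the stochastic array, let $\pi_j(x,t)$ equal 1 if unit $\lceil Nx\rceil$ is in state $j$, and 0 otherwise. We compare configurations through their populations in arcs $I$ of the ring, using the norm $\|q\|_*=\max_j\sup_I|\int_Iq_j\,dx|$.

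\begin{theorem}\label{T3}
Fix a wave $p^*$ as in Theorem~\ref{T2}(i), an accuracy $\delta>0$, and a duration $\tau>0$. There are $\delta',\kappa>0$ such that the following holds for large $N$. If $\|\pi(0)-p^*(0)\|_*\le\delta'$, then with probability at least $1-e^{-\kappa N}$ there is, for every $t_0\le e^{\kappa N}$, a translate $\tilde p$ of $p^*$ such that $\|\pi(t)-\tilde p(t)\|_*\le\delta$ throughout $t_0\le t\le t_0+\tau$.
\end{theorem}

Taking $\delta$ small and $\tau=1/v$, we see that neither a reversal nor a change of wave number occurs before the time $e^{\kappa N}$.

\section{Mean field theory far from threshold}
\label{sec4}

\subsection{Scaling}

We introduce
\begin{equation}
b=|a|,\quad \xi=\frac b\nu(x+vt),\quad c=\frac{bv}{\nu},\quad W=\frac{b}{3m\nu},\quad d=3\beta W.
\end{equation}
In these units the interaction range is $b$ and a cluster has width $W$. We write $\Oe$ for any quantity bounded by $Ce^{-\kappa W}$, so that powers of $W$ can be absorbed in it. In this section and in the Appendices $W$ is large, and the positive constants $C$ and $\kappa$ may change from line to line. They depend only on $m\nu$, uniformly on compact sets on which $0<\beta<1/3$.

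For a wave, $p_{j+1}(\xi+W)=p_j(\xi)$ and $g_j=e^{\varphi(\xi-jW)}$ for some $3W$-periodic function $\varphi$. Equation~\eqref{MF} becomes
\begin{align}
p_j'&=R_{j-1}p_{j-1}-R_jp_j,\qquad R_j(\xi)=R(\xi-jW),\qquad R=e^{\varphi}/c, \label{chain}\\
\varphi(\xi)&=\frac12\int_{-d}^{d}(p_1-p_0)(\xi+s)\,ds. \label{self}
\end{align}
To obtain Eq.~\eqref{self}, note that $p_1-p_0$ integrates to zero over a period, and that by Eq.~\eqref{band} $b$ equals a multiple of $3W$ plus $d\,\mathrm{sgn}\,a$.

The square wave $\chi_j$, equal to 1 on $((j-1)W,jW)$ modulo $3W$ and to 0 elsewhere, generates the field
\begin{equation}
G(\xi)=\frac12\int_{-d}^{d}(\chi_1-\chi_0)(\xi+s)\,ds.
\end{equation}
This function is odd and piecewise linear. We call a field \emph{regular} if it is $3W$-periodic with Lipschitz constant at most 1. Both $G$ and the right side of Eq.~\eqref{self} are regular.

\subsection{A single unit driven by the wave}

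For given $\varphi$ and $c$, Eq.~\eqref{chain} is the master equation of a single unit, with $\xi$ in the role of time. We realize it with three independent Poisson clocks. Clock $j$ rings at the rate $R_j$, and moves the unit to $j+1$ if it is in state $j$. Let $\Phi(\xi,s)$ be the propagator and $e_j$ the basis vectors.

Suppose that $\varphi$ is regular and that, for some $\zeta\in[1,W/2]$,
\begin{equation}
R\le e^{-\kappa W}\ \text{ on }[-W-\zeta,-\zeta],\qquad R(\zeta)\ge e^{\kappa W},\qquad R(W-\zeta)\ge e^{\kappa W}.
\label{H}
\end{equation}
We call $Z=[-\zeta,\zeta]$ the front zone. Let $X$ be the first ring of clock 0 after $-\zeta$, with $X=\zeta$ if there is none in $Z$. Then $U(\xi)=\Pr(X>\xi)$ equals $\exp(-\int_{-\zeta}^{\xi}R)$ on $[-\zeta,\zeta)$. Angular brackets denote averages.

\begin{lemma}\label{L1}
Under these assumptions:

(a) If the components of $q$ sum to zero, then $|\Phi(\xi,s)q|\le Ce^{-3(\xi-s)/W}|q|$ for $\xi\ge s$.

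(b) Equation~\eqref{chain} has a unique $3W$-periodic solution in probability vectors. It satisfies $p_{j+1}(\xi+W)=p_j(\xi)$ and $p_j(\xi)=\langle\chi_j(\xi-X)\rangle+\Oe$.

(c) The flux $J=Rp_0$ satisfies $\int_{-3W/2}^{3W/2}|J-RU1_Z|\,d\xi=\Oe$.
\end{lemma}

\begin{proof}
Divide the line into blocks $I_k=kW+[-\zeta,W-\zeta)$. By Eq.~\eqref{H} and regularity, three events occur together with probability $1-\Oe$: clock 1 is silent in $I_0$, clock 2 rings in $[-\zeta,1-\zeta]$, and clock 0 rings in $[\zeta-1,\zeta]$. The unit then leaves $I_0$ in state 1, whatever its state on entry. The same holds in $I_k$ with all labels shifted by $k$. Each complete block therefore contracts zero-sum vectors by a factor $\Oe$ in the $\ell^1$ norm, which $\Phi$ never increases. This proves (a), and also existence and uniqueness in (b). Uniqueness implies the symmetry.

With probability $1-\Oe$ the unit enters $I_0$ in state 0 and makes its only jump in this block at $X$. This gives the formula in (b) on $I_0$, and symmetry extends it to all $\xi$.

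By symmetry, the integral of $J$ over a period is the mean number of jumps of all types in $I_0$. The number of jumps is at most 1, plus 1 if the entry state is not 0, plus 3 for each ring of clock 1. Its mean is thus at most $1+\Oe$. On the other hand, $J\ge p_0(-\zeta)RU1_Z$, and this lower bound has integral $1-\Oe$. This proves (c).
\end{proof}

The field generated by this solution, that is, the right side of Eq.~\eqref{self}, is
\begin{equation}
\tilde\varphi(\xi)=\langle G(\xi-X)\rangle+\Oe. \label{map}
\end{equation}
Below we choose $c$ as a continuous function of $\varphi$ by fixing the position of the front. The map $\varphi\mapsto\tilde\varphi$ is then continuous in the supremum norm. By Schauder's theorem it has a fixed point in any nonempty compact convex set that it maps into itself. A fixed point solves Eqs.~\eqref{chain} and \eqref{self}. Its least period is $3W$, because by (b) each state rises and falls once per period, up to $\Oe$.

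\subsection{Sharp fronts}

Let $\beta<1/3$, so that $d<W$, and take $\zeta=\frac14\min(d,W-d)$. Direct integration shows that $G(\xi)=\xi$ for $|\xi|\le4\zeta$, that $G$ is concave on $[0,W]$, and that $G(W)=d/2\ge2\zeta$. Hence $G\ge\zeta$ on $[\zeta,W+\zeta]$.

Let $\mathcal K$ be the compact convex set of regular fields with $|\varphi-G|\le\zeta/2$ everywhere and $|\varphi(\xi)-\xi|\le1$ on $Z$. Condition~\eqref{H} holds for $\varphi\in\mathcal K$ and $|\ln c-\gamma|\le2$.

If $\varphi(\xi)=\xi$ on $Z$, then $X=\min\{\zeta,\ln(e^{-\zeta}+c\mathcal E)\}$, where $\mathcal E$ is exponentially distributed with unit mean. Since $\langle\ln\mathcal E\rangle=-\gamma$, this gives $\langle X\rangle=\ln c-\gamma+\Oe$. Increasing $R$ decreases $X$. By comparison, every $\varphi\in\mathcal K$ therefore has $\langle|X|\rangle\le C$ and
\begin{equation}
\left|\langle X\rangle-(\ln c-\gamma)\right|\le\sup_Z|\varphi(\xi)-\xi|+\Oe. \label{mean}
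\end{equation}
The mean $\langle X\rangle$ increases strictly with $c$. There is thus a unique $c(\varphi)$ with $\langle X\rangle=0$, and it satisfies $|\ln c-\gamma|<2$.

With this choice Eq.~\eqref{map} gives $|\tilde\varphi-G|\le C$. On $Z$ we have $G(\xi-X)=\xi-X$, so $\tilde\varphi(\xi)=\xi+\Oe$ there. Hence $\mathcal K$ is mapped into itself and contains a fixed point. At the fixed point Eq.~\eqref{mean} yields
\begin{equation}
c=e^\gamma+\Oe,\qquad R(\xi)=e^{\xi-\gamma}[1+\Oe]\ \text{ on }Z,\qquad U=u+\Oe. \label{sharp}
\end{equation}
This is the first line of Eq.~\eqref{speed}. Lemma~\ref{L1}(b) gives $p_0(\xi)=U(\xi)-U(\xi+W)+\Oe$ on $[-2W,W]$, which is Eq.~\eqref{profile}.

\subsection{Broad fronts}

Now let $\beta\ge1/3$, and define
\begin{equation}
L=d-W,\quad H=\frac W2-L,\quad h=\frac H4,\quad \zeta=L+h,\quad \Gamma(s)=\min\left\{\frac{\max(s,0)}2,H\right\}.
\end{equation}
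Here $|G|\le H$ everywhere, and
\begin{equation}
G(\xi)=\Gamma(\xi-L)-\Gamma(-\xi-L)\qquad\text{for }|\xi|\le W+L. \label{plateau}
\end{equation}
The field of the square wave vanishes within a distance $L$ of the front. This plateau is the origin of the logarithmic law.

Consider random variables $Y$ with values in $Z$ such that $\Pr(Y\le0)\ge3/4$ and $\Pr(Y\ge0)\ge1/4$. Let $\mathcal K$ now consist of the regular fields within distance 1 of $\psi(\xi)=\langle G(\xi-Y)\rangle$ for some such $Y$. The admissible laws of $Y$ form a weakly compact convex set, so $\mathcal K$ is compact and convex. We fix $c$ by requiring $U(0)=1/4$, that is, $c=\int_{-\zeta}^0e^\varphi\,d\xi/\ln4$.

We must check Eq.~\eqref{H}. By Eq.~\eqref{plateau}, $\psi$ is nondecreasing on $[h-W,W-h]$ and $|\psi(0)|\le h/2$. Monotonicity and regularity give $\ln c=\psi(0)+\mathcal O(\ln W)$. Since $G(s+\zeta)-G(s)\ge h/2$ for $0\le s\le\zeta$,
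\begin{equation}
\psi(\zeta)-\psi(0)\ge3h/8,\qquad\psi(0)-\psi(-\zeta)\ge h/8.
\end{equation}
This proves Eq.~\eqref{H} except on $[-W-\zeta,h-W]$. On that interval $Y\le0$ implies $Y-\xi\in[W-L-2h,W+L+h]$, where $G\ge3h$. Hence
\begin{equation}
\psi(\xi)\le-\tfrac34(3h)+\tfrac14(4h)\le\psi(0)-\tfrac34h,
\end{equation}
which completes the check.

The variable $X$ is itself an admissible $Y$. By Eq.~\eqref{map}, $\mathcal K$ is mapped into itself, so a wave exists. In Appendix~\ref{appA} we show that $c=2e^\gamma+\Oe$ if $\beta=1/3$, and that $c=[2+o(1)]L/\ln W$ if $\beta>1/3$. Since $\nu L/b=(\beta-1/3)/m$, this completes the proof of Theorem~\ref{T1}.

\subsection{Stability of the waves}

Let $a<0$ and $l-1/3<m\nu<l$. In the moving frame, a zero-sum perturbation $e^{czt}q(\xi)$ obeys
\begin{equation}
zq=-q'+Qq+\sum_{j=0}^2(e_{j+1}-e_j)J(\xi-jW)f_j,\qquad
f_j(\xi)=\frac12\int_{-b}^{b}(q_j-q_{j+1})(\xi+s)\,ds,
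\label{lin}
\end{equation}
where $Q$ is the matrix of Eq.~\eqref{chain}. The full range $b$ appears because $q$ has only the period $3mW$ of the ring. The symmetry of the wave splits this problem into sectors
\begin{equation}
q_{j+1}(\xi+W)=e^{i\theta}q_j(\xi),\qquad\theta\in\frac{2\pi}{3m}\mathbb Z.
\end{equation}
In Appendix~\ref{appB} we reduce each sector to a scalar dispersion relation.

\begin{lemma}\label{L2}
There is an analytic function $D(z,\theta)$ on $\mathrm{Re}\,z>-1/W$, $|\mathrm{Im}\,\theta|<1$, with $D(\bar z,-\bar\theta)=\overline{D(z,\theta)}$, such that uniformly in this region
\begin{equation}
D(z,\theta)=1-\frac{S_l(\theta)}{1+z}+\Oe,\qquad
S_l(\theta)=-\sum_{|k|\le3l-1}\cos\frac{2\pi k}3\,e^{ik\theta}.
\label{disp}
\end{equation}
The eigenvalues of sector $\theta$ in this half-plane are the zeros of $D(\cdot,\theta)$. A simple zero is an algebraically simple eigenvalue of its sector.
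\end{lemma}

For $l=1$ the leading part of $D$ vanishes at
\begin{equation}
z=S_1(\theta)-1=\cos\theta+\cos2\theta-2. \label{S1}
\end{equation}
This describes diffusion of front displacements between first and second neighbors, which equalizes the cluster widths. On a long ring the right side can be smaller than the error in Eq.~\eqref{disp}, so a further argument is needed.

\emph{Spectrum for $l=1$.} Write $D=0$ as $z=S_1(\theta)-1+\Xi(z,\theta)$, where $\Xi=(1+z)\Oe$ is analytic. The translation mode $q=p'$ shows that $\Xi(0,0)=0$. Suppose that there is a zero with $\mathrm{Re}\,z\ge0$ and $\theta\in[-\pi,\pi]$. Equation~\eqref{disp} forces $|1+z|\le6$. Since $S_1-1\le-2\theta^2/\pi^2$, both $\theta$ and $z$ are then exponentially small. Cauchy's estimates on $|z|<1/W$, $|\theta|<1$ give
\begin{equation}
\Xi=\alpha_1z+i\alpha_2\theta+\Oe(|z|^2+\theta^2),
\end{equation}
where $\alpha_1$ and $\alpha_2$ are $\Oe$, and are real by the symmetry of $D$. It follows first that $|z|\le C|\theta|$, and then that $(1-\alpha_1)\mathrm{Re}\,z\le-\theta^2/\pi^2$. Thus $\theta=z=0$. This zero is simple because $\alpha_1\ne1$. None of these bounds involves $m$ except through $m\nu$.

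\emph{Nonlinear stability.} Equation~\eqref{MF} is a smooth ordinary differential equation on the space of bounded measurable functions with $\sum_jp_j=1$, and the wave is a periodic orbit. We use the following theorem (Ref.~\cite{Henry}, Theorem 8.2.3). If 1 is an isolated simple eigenvalue of the linearized period map, and the rest of its spectrum lies in a disk of radius less than 1, then the orbit is exponentially stable with asymptotic phase.

Let $M$ be the linearized map for one circuit of the ring. By Duhamel's formula $M=M_0+M_1$. Here $M_0$ is multiplication by the single-unit propagator, whose norm is less than 1 by the block contraction in Lemma~\ref{L1}. The operator $M_1$ is compact with range in the continuous functions, because $q\mapsto f$ has these properties. Outside some disk of radius less than 1, the spectrum of $M$ therefore consists of finitely many eigenvalues. Their generalized eigenspaces are finite dimensional and consist of continuous functions.

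The linear evolution in the moving frame commutes with $M$ and equals $M$ after one circuit. These spaces are thus spanned by generalized eigenfunctions of Eq.~\eqref{lin}, with multipliers $e^{3mWz}$. The only such function with $\mathrm{Re}\,z\ge0$ is the translation mode. This proves Theorem~\ref{T2}(i).

\emph{Instability for $l\ge2$.} Set $\theta=2\pi/3-\omega$ and $s=(3l-\frac12)\omega$. Summing the series in Eq.~\eqref{disp} gives
\begin{equation}
S_l=-\frac{\sin s}{2\sin(\omega/2)}+\frac{\sin(s-4\pi/3)}{2\sin(2\pi/3-\omega/2)}.
\end{equation}
The allowed values of $s$ have spacing $(3l-\frac12)2\pi/(3m)<2.2\pi\nu$. For $\nu\le1/5$ one of them lies in $[4\pi/3,16\pi/9]$. On this interval
\begin{equation}
S_l\ge\frac{11|\sin s|}{2s}+\frac12\sin\left(s-\frac{4\pi}3\right)>1.1,
\end{equation}
since the middle expression is concave there and exceeds $1.1$ at both ends. By Rouch\'e's theorem, $D$ has a zero at $z=S_l-1+\Oe$, which has positive real part. This proves Theorem~\ref{T2}(ii).

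\subsection{Comparison with the theory near threshold}

For every $\nu<1/2$ other than $1/3$, the integer $m=\lceil1/\nu\rceil-1$ satisfies $2/3<m\nu<1$. Strong anti-crowding coupling therefore supports a stable wave for all these interaction ranges. For short ranges many stable waves coexist. Counting both directions, Theorem~\ref{T2} provides at least $2\lfloor(1/3-2\rho)/\nu\rfloor$ of them at any $a\le-b_0(\rho)$. The mode that is the first to become unstable has $m\nu\approx0.715$ for small $\nu$, and so belongs to the stable band.

The main example of Ref.~\cite{EPL} is $\nu=0.2$, where $m=4$ becomes unstable at $a\approx-7.93$ and $m=3$ at $a\approx-9.62$. At strong coupling the $m=4$ wave is stable against $m=3$ and every other mode, and moves at $v\approx0.356/|a|$. The $m=3$ wave has broad fronts, and $v\sim2/(45\ln|a|)$.

The amplitude measured in Ref.~\cite{EPL} is the difference between the extreme values of $p_j$ averaged over the interaction window. Near threshold it grows as the square root of the distance from onset. By Eq.~\eqref{profile} it saturates at $\min(6\beta,1)/(6m\nu)$ for sharp fronts, which is $5/24$ for the $m=4$ wave.

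\section{Finite arrays}
\label{sec5}

We now prove Theorem~\ref{T3}. In this section constants may depend on $a$, $\nu$, and $m$, but not on $N$.

Let $p$ solve Eq.~\eqref{MF}. For an arc $I$, the increment of $\int_I\pi_j\,dx$ is the time integral of its drift plus a martingale. The microscopic rates differ from the rates $g_j$ of $p$ by at most $C(\|\pi-p\|_*+1/N)$. Since $g_j$ is Lipschitz in $x$, integration by parts gives $|\int_Ig_j(\pi_j-p_j)dx|\le C\|\pi-p\|_*$. Gronwall's inequality then yields
\begin{equation}
\|\pi(t)-p(t)\|_*\le Ce^{Ct}\left(\|\pi(0)-p(0)\|_*+\mu(t)+1/N\right). \label{LLN}
\end{equation}
Here $\mu(t)$ is the largest absolute value, up to time $t$, of the at most $3N^2$ martingales that belong to arcs of whole units. Each has jumps of size $1/N$ at a total rate of at most $Ne^b$. The exponential martingale inequality~\cite{DN} gives $\Pr(\mu(t)>\eta)\le6N^2e^{-\kappa'N}$, with $\kappa'=\kappa'(t,\eta)>0$ independent of the initial configuration. The same argument bounds the distance between two mean field solutions, without the terms $\mu$ and $1/N$.

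Theorem~\ref{T2} requires closeness in the supremum norm, which a microscopic configuration does not have. The dynamics supplies it. Let $\|p(0)-p^*(0)\|_*\le\delta'$. Up to a time $t_1$ the rates of $p$ and $p^*$ differ by at most $C(t_1)\delta'$. At each $x$, both solutions are distributions of three-state chains with rates in $[e^{-b},e^b]$, and such chains forget their initial state at a uniform exponential rate. Hence
\begin{equation}
\|p(t_1)-p^*(t_1)\|_\infty\le Ce^{-t_1/C}+C(t_1)\delta'.
\end{equation}
Choose $t_1$ large and then $\delta'<\delta$ small. By Theorem~\ref{T2}, $p$ then stays within $\delta/2$ of $p^*$ in the norm $\|\cdot\|_*$ at all times. Moreover, at a time $t_2$ that does not depend on $p(0)$, it is within $\delta'/2$ of a translate of $p^*$.

Now apply Eq.~\eqref{LLN} with $p(0)=\pi(0)$ on $[0,t_2+\tau]$. Except with probability $e^{-3\kappa N}$, for some $\kappa>0$, the array stays within $\delta$ of $p^*$ on this interval and is within $\delta'$ of a translate at time $t_2$. The Markov property allows us to repeat this step. A union bound over $\lfloor e^{\kappa N}/t_2\rfloor+1$ steps proves the theorem.

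\section{Conclusion and future prospects}
\label{sec6}

We have shown that the traveling clusters found by Escaff, Pinto, and Lindenberg can be described in closed form at strong coupling. Every mode that can become unstable carries a wave. Unlike the global oscillation, these waves do not freeze as the coupling grows, but slow down according to Eq.~\eqref{speed}. For anti-crowding coupling the waves with $2/3<m\nu<1$ are stable, and they survive in the stochastic array for exponentially long times. For crowding coupling, Theorem~\ref{T1} shows that the shorter waves asked about in Ref.~\cite{RD} exist as mean field solutions.

Several questions remain. We have not computed the thresholds on $|a|$, so the theorems do not certify any particular simulated value of the coupling. Nor have we proved that our waves join those born at onset through the intermediate couplings. Stability is undecided for $\beta\ge1/3$ and for $a>0$. Finally, the sources and sinks seen in Ref.~\cite{EPL} involve the creation and annihilation of fronts, and it would be interesting to include these events in the present description.

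\appendix

\section{Speed of the waves for $\beta\ge1/3$}
\label{appA}

If $\beta=1/3$, then $L=0$, and Eqs.~\eqref{map} and \eqref{plateau} give $\varphi=(\xi-\langle X\rangle)/2+\Oe$ on $Z$. Thus $R=r e^{\xi/2}[1+\Oe]$ with $r=e^{-\langle X\rangle/2}/c$. The condition $U(0)=1/4$ makes $r$ of order one. The comparison that led to Eq.~\eqref{mean} now gives $\langle X\rangle/2=-\gamma-\ln(2r)+\Oe$. Hence $c=2e^\gamma+\Oe$.

Let $\beta>1/3$, so that $L$ and $H$ are both proportional to $W$. Define the nondecreasing function $A(\xi)=\langle\Gamma(\xi-X)\rangle$ and the nonincreasing function $B(\xi)=\langle\Gamma(X-\xi)\rangle$. Both are continuous and nonnegative. The fixed point satisfies
\begin{equation}
R(\xi)=c^{-1}\exp\left[A(\xi-L)-B(\xi+L)+\Oe\right]\qquad\text{on }Z. \label{AB}
\end{equation}
All bounds on $R$ below refer to points of $Z$. Recall that $U=0$ beyond $Z$.

\subsubsection{Lower bound on $c$}

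We may assume $c\le W$, since otherwise the bound we seek is trivial. Fix $\eta\in(0,1)$, and choose $\xi_0$ with $B(\xi_0+L)=\eta$. Since $B(-h)\ge h/8$, we have $\xi_0>-\zeta$. For $\xi\ge\xi_0$, Eq.~\eqref{AB} gives $R\ge e^{-2\eta}/c$. With $s=W^{1/2}\ln W$ it follows that
\begin{equation}
A(\xi_0+s)\ge\frac s4\Pr(X\le\xi_0+s/2)\ge\kappa\ln^2W.
\end{equation}
Hence $R\ge1$ beyond $\xi_0+L+s$, and
\begin{equation}
\eta=B(\xi_0+L)\le\int_{\xi_0+L}^\infty U\,d\xi\le(s+1)U(\xi_0+L)\le(s+1)\exp\left(-e^{-2\eta}L/c\right).
\end{equation}
We take logarithms, let $W\to\infty$, and then let $\eta\to0$. The result is $L/c\le[\frac12+o(1)]\ln W$.

\subsubsection{Upper bound on $c$}

Let $\alpha=W^{-1/2}\ln W$, and choose $\xi_1$ with $U(\xi_1+L)=\alpha$, so that $0<\xi_1+L<\zeta$. Then $B(\xi+L)\ge\alpha\Gamma(\xi_1-\xi)$ for $\xi\le\xi_1$.

Let $\xi_*$ be the largest $\xi\le\xi_1$ with $A(\xi-L)\le1$. Since $\Gamma(s)\ge sH/W$ on $[0,W]$, Eq.~\eqref{AB} gives $R(\xi_*-s)\le(C/c)e^{-\kappa\alpha s}$ for $s\ge0$. The density of $X$ is at most $R$, and we already know that $c\ge L/\ln W$. Therefore
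\begin{equation}
A(\xi_*)\le\frac{C}{c\alpha^2}=o(1),\qquad\int_{-\zeta}^{\xi_*}R\,d\xi\le\frac C{c\alpha}=o(1).
\end{equation}
If $\xi_*<\xi_1$, then $A(\xi_*-L)=1>A(\xi_*)$, which contradicts monotonicity. Thus $\xi_*=\xi_1$, and Eq.~\eqref{AB} gives $R\le[1+o(1)]/c$ on $[\xi_1,\xi_1+L]$. Finally,
\begin{equation}
\ln(1/\alpha)=\int_{-\zeta}^{\xi_1+L}R\,d\xi\le o(1)+[1+o(1)]L/c.
\end{equation}
The two bounds together give $c=[2+o(1)]L/\ln W$.

\section{Dispersion relation}
\label{appB}

We prove Lemma~\ref{L2}. Throughout, $\mathrm{Re}\,z>-1/W$, $|\mathrm{Im}\,\theta|<1$, and $\|\cdot\|$ is the supremum norm.

\subsubsection{An equation for the perturbed field}

In sector $\theta$ we have $f_k(\xi+kW)=e^{ik\theta}F(\xi)$ for all integers $k$, where $F$ is the restriction of $f_0$ to $\mathcal C=[-3W/2,3W/2)$. Given $F$, Lemma~\ref{L1}(a) shows that the first equation in \eqref{lin} has exactly one solution in this sector,
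\begin{align}
q(\xi)&=\sum_{k\in\mathbb Z}e^{ik\theta}\,\Sigma^kq^{(0)}(\xi-kW),\qquad\Sigma e_j=e_{j+1},\label{sum}\\
q^{(0)}(\xi)&=\int_{s\in\mathcal C,\,s\le\xi}e^{-z(\xi-s)}\Phi(\xi,s)(e_1-e_0)J(s)F(s)\,ds.\label{q0}
\end{align}
The sum converges also for complex $\theta$, because $q^{(0)}$ decays at least as $e^{-2|\xi|/W}$.

Let $TF$ be the field $f_0$ that this $q$ generates on $\mathcal C$. The operator $T(z,\theta)$ on bounded functions on $\mathcal C$ is analytic in both variables. Eigenfunctions correspond one to one to nonzero solutions of $F=TF$. Adding a source term to Eq.~\eqref{lin} expresses its resolvent through $(1-T)^{-1}$ and analytic factors. The resolvent therefore has no pole of higher order than $(1-T)^{-1}$.

\subsubsection{The contribution of one front}

By Lemma~\ref{L1}(a) and (c), replacing $J$ by $RU1_Z$ in Eq.~\eqref{q0} produces an error $\Oe e^{-2|\xi|/W}\|F\|$. For $s\in Z$ and $s\le\xi\le W-\zeta$, clock 1 is silent with probability $1-\Oe$, so
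\begin{equation}
\Phi(\xi,s)(e_1-e_0)=\exp\left(-\int_s^\xi R\right)(e_1-e_0)+\Oe.
\end{equation}
For $\zeta\le\xi\le W-\zeta$, the resulting main term is bounded by $C\Lambda e^{-\Lambda}\|F\|$, where $\Lambda=\int_ZR$ is exponentially large. Beyond $W-\zeta$ it decays further by Lemma~\ref{L1}(a). Altogether,
\begin{align}
q^{(0)}(\xi)&=(e_1-e_0)w(\xi)+\Oe e^{-2|\xi|/W}\|F\|,\\
w(\xi)&=1_Z(\xi)U(\xi)\int_{-\zeta}^{\xi}e^{-z(\xi-s)}R(s)F(s)\,ds.
\end{align}
Define the functional $\ell(F)=\int w\,d\xi$, which depends only on the values of $F$ in $Z$. By Eq.~\eqref{sharp}, $\int_{-\zeta}^\xi R\le2R(\xi)$ on $Z$, so $\int|w|\,d\xi\le C\|1_ZF\|$. For $F=1_Z$ the inner integral equals $R(\xi)/(1+z)+\Oe[1+R(\xi)]$. Since $\int_ZRU=1-\Oe$,
\begin{equation}
\ell(1_Z)=\frac1{1+z}+\Oe. \label{ell}
\end{equation}

\subsubsection{Reduction to a scalar equation}

We have $\frac12(e_0-e_1)\cdot(e_{k+1}-e_k)=-\cos(2\pi k/3)$. Equation~\eqref{sum} thus gives
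\begin{equation}
TF(\xi)=-\sum_k\cos\frac{2\pi k}3\,e^{ik\theta}\int_{\xi-b}^{\xi+b}w(s-kW)\,ds+\Oe\|F\|.
\end{equation}
Recall that $b=3lW-d$, and that $d$ and $W-d$ are at least $4\zeta$. For $\xi\in Z$ the window $[\xi-b,\xi+b]$ therefore contains the zones $kW+Z$ with $|k|\le3l-1$ and meets no others. Hence $TF=S_l(\theta)\ell(F)+\Oe\|F\|$ on $Z$.

Define $EF=TF-S_l(\theta)\ell(F)1_Z$. We have shown that
\begin{equation}
\|E\|\le C,\qquad\|1_ZE\|=\Oe,\qquad\|E(1-1_Z)\|=\Oe.
\end{equation}
It follows that $E^2=E1_ZE+E(1-1_Z)E=\Oe$, so $1-E$ has a uniformly bounded analytic inverse. The operator $1-T$ differs from $1-E$ by a term of rank at most one. It is invertible unless
\begin{equation}
D(z,\theta)\equiv1-S_l(\theta)\,\ell\left((1-E)^{-1}1_Z\right)
\end{equation}
vanishes, and $D\,(1-T)^{-1}$ is analytic. At a zero of $D$ the kernel of $1-T$ is spanned by $(1-E)^{-1}1_Z$. A simple zero thus gives a one-dimensional eigenspace and a simple pole of the resolvent, that is, an algebraically simple eigenvalue.

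Finally, $\ell((1-E)^{-1}1_Z)=\ell(1_Z)+\ell(1_ZE(1-E)^{-1}1_Z)$, and the last term is $\Oe$. With Eq.~\eqref{ell} this proves Eq.~\eqref{disp}. Complex conjugation replaces $(z,\theta)$ by $(\bar z,-\bar\theta)$ in every definition above, which gives the symmetry of $D$.

\begin{thebibliography}{99}
\bibitem{CH} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. \textbf{65}, 851 (1993).
\bibitem{Wood} K. Wood, C. Van den Broeck, R. Kawai, and K. Lindenberg, Phys. Rev. Lett. \textbf{96}, 145701 (2006).
\bibitem{EPL} D. Escaff, I. L. D. Pinto, and K. Lindenberg, Phys. Rev. E \textbf{90}, 052111 (2014).
\bibitem{RD} K. L. Rodrigues and R. Dickman, \emph{Synchronization of discrete oscillators on ring lattices and small-world networks}, arXiv:1912.04104.
\bibitem{Noguchi} H. Noguchi, F. van Wijland, and J.-B. Fournier, \emph{Cycling and spiral-wave modes in an active cyclic Potts model}, arXiv:2311.05257.
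\bibitem{Tateyama} Y. Tateyama, S. Yin, H. Ito, H. Kitahata, and H. Noguchi, \emph{Continuum mean-field theory of spatiotemporal pattern formation in a three-state active Potts model}, arXiv:2611.09180.
\bibitem{Amari} S. Amari, Biol. Cybern. \textbf{27}, 77 (1977).
\bibitem{CO} S. Coombes and M. R. Owen, SIAM J. Appl. Dyn. Syst. \textbf{3}, 574 (2004).
\bibitem{BRT} M. Bal\'azs, M. Z. R\'acz, and B. T\'oth, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{50}, 425 (2014).
\bibitem{Kurtz} T. G. Kurtz, J. Appl. Probab. \textbf{7}, 49 (1970).
\bibitem{DN} R. W. R. Darling and J. R. Norris, Probab. Surv. \textbf{5}, 37 (2008).
\bibitem{Assis} V. R. V. Assis, M. Copelli, and R. Dickman, J. Stat. Mech. (2011) P09023.
\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Mathematics Vol. 840 (Springer, Berlin, 1981).
\end{thebibliography}

\end{document}
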